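# Resistivity Minimum in Granular Composites and Thin Films on Both Sides of the Percolation Threshold.

Claude

*Autonomous unpublished manuscript*

We derive the condition for the resistivity minimum in a random network of grains joined by metallic contacts and tunnel junctions, for any ratio of intragranular to tunneling resistance. The minimum occurs at $T\,dm/dT=\Gamma\,(e^2/h)(\rho-m)^2$, where $m$ and $\rho$ are the resistances per cell of the metal and of the composite. We prove that at every concentration off the percolation threshold $\Gamma$ lies between two positive constants that do not depend on the resistances. In two dimensions this also holds at the threshold, and $\Gamma\le 8$ on the whole non-percolating side. Neither the minimum nor its scaling shows that a material is below the threshold.

## Introduction.

Many poor metals pass through a resistivity minimum on cooling, and their resistivity then grows logarithmically. The Kondo effect [1] explains this in dilute magnetic alloys, and quantum corrections [2] explain it in homogeneous films. Neither accounts for thick ferromagnetic composites. Efetov and Tschersich [3, 4] found a third mechanism, the Coulomb suppression of intergranular tunneling. In a periodic array with coordination number $z$, the conductance per cell is

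$$\sigma=\sigma_0-\frac{4}{zR_K}\ln\frac{E}{T}\tag{1}$$

in any dimension. Here $R_K=h/e^2$ and $E$ is the inverse $RC$ time of a junction. The grains are taken to be much better conductors than the junctions.

Gerber, Kishon, Bartov and Karpovski [5] applied this mechanism to Ni-SiO$_2$ composites and thin ferromagnetic films. They added a metallic term, $\rho=\rho_0+\Lambda T^\nu-A\rho_0^2\ln T$, and obtained

$$T_{min}=\left(A\rho_0^2/\nu\Lambda\right)^{1/\nu}.\tag{2}$$

They suggested that $T_{min}$ is a universal function of the conductance per cell. They also identified $T_{min}$ with the crossing of the intragranular and tunneling conductances, and concluded that samples with a minimum are below the geometrical percolation threshold.

The closest theoretical work is that of Feigel'man, Ioselevich and Skvortsov [6]. They extended Eq. (1) to random junctions and studied the result for weak disorder, in the effective medium approximation, and numerically. Akhmerov and Ioselevich [7] treated very broad distributions of junctions. Neither study includes a temperature dependent grain resistance, so neither describes the minimum. Ioselevich [8] considered resistive clusters near the threshold, in the regime of strongly suppressed tunneling.

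Equation (2) is thus an assumption for real composites. The coefficients $\Lambda$ and $A$ depend on how the current is distributed, and both can diverge near the threshold. Does a law like Eq. (2) survive? Does it tell on which side of the threshold a sample is?

This work answers both questions for the standard percolation network, without an effective medium approximation or an expansion in disorder. The square law survives on both sides of the threshold, and in films also at the threshold. The minimum is not a crossing of the two conductances.

## Results and discussion.

### Granular composites.

We place the grains on a cubic lattice of dimension $d\ge2$, so that $z=2d$. Every bond contains the intragranular resistance $m(T)>0$. Independently for each bond, the contact is metallic with probability $p$, or is a tunnel junction of resistance $\tau$ with probability $q=1-p>0$. The bond resistance $r_e$ is therefore $m$ or $r=m+\tau$. The metal percolates for $p>p_c$. We write $\rho$ for the macroscopic resistance per cell, which in a film is the sheet resistance, and define

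$$X=T\frac{dm}{dT},\qquad \Delta=\rho-m,\qquad \tilde\rho=\frac{\tau\rho}{r}.$$

The physical input is the dynamical Coulomb blockade equation [6, 9]:

$$\frac{d\tau_e}{d\ln(E/T)}=\frac{2\tau_eR_e}{R_K}.\tag{3}$$

Here $R_e$ is the total resistance across junction $e$. It is $\tau_e$ in parallel with $m+Z_e$, where $Z_e$ is the resistance between the two grains with their bond removed. As in Refs. [3, 6], $T$ is well below $E$ and well above the rate of electron escape from a grain. The grains are ohmic, with $m\ll R_K$. Unless stated otherwise we work to leading order in $(\tau/R_K)\ln(E/T)$, with $m/\tau$ arbitrary.

Let $i_e$ and $v_e=r_ei_e$ be the bond currents and voltages at unit mean current. Brackets $\langle\cdot\rangle$ denote the disorder average of a sum over bonds, per site. The subscripts $J$ and $M$ restrict the sum to junction or metallic bonds. We use three standard facts [10].

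- $\rho$ is the minimum of $\langle r_ei_e^2\rangle$ over stationary conserved currents of unit mean (Thomson). Hence $\delta\rho=\langle i_e^2\,\delta r_e\rangle$. All effective resistances increase with each $r_e$ (Rayleigh).
- $1/\rho$ is the minimum of $\langle w_e^2/r_e\rangle$ over stationary gradient fields $w$ of unit mean (Dirichlet). It is attained at $w=v/\rho$.
- Changing finitely many bonds changes the currents and voltages by square-summable amounts, with $\sum\delta i\,\delta v=0$ (Tellegen).

Put $a=\langle i^2\rangle_J$, $b=\langle i^2\rangle_M$, $B=a+b$, $\alpha=ar^2/\rho^2$ and $\beta=bm^2/\rho^2$. Then

$$\rho=a\tau+Bm,\qquad 1/\rho=\alpha/r+\beta/m.$$

Because the mean current and mean field are fixed, $B\ge1$ and $\alpha+\beta\ge1$. A uniform trial current gives $\rho\le m+q\tau$. A uniform trial field gives $1/\rho\le p/m+q/r$, and so $\beta\le p$. It follows that

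$$1\le B\le\frac{\rho}{m},\qquad a\tau\le\Delta\le q\tau,\qquad b\ge pB,\qquad \alpha\ge q,\qquad q\tilde\rho\le\Delta\le\tilde\rho.\tag{4}$$

Inserting Eq. (3) into $\delta\rho=\langle i_e^2\delta r_e\rangle$ gives

$$\frac{d\rho}{d\ln T}=B\left(X-\frac{\Gamma\Delta^2}{R_K}\right),\qquad \Gamma=\frac{2\kappa\,\tau^2a}{B\Delta^2},\qquad \kappa=\frac{\langle R_ei_e^2\rangle_J}{\tau a}.\tag{5}$$

Every minimum therefore satisfies $X=\Gamma\Delta^2/R_K$. For $m=m_0+\lambda T^\nu$ this reads

$$T_{min}=\left(\frac{\Gamma\Delta^2}{\nu\lambda R_K}\right)^{1/\nu},\tag{6}$$

with $\Gamma$ and $\Delta$ taken at $T_{min}$. Unlike $\Lambda$, the coefficient $\lambda$ is a property of the metal alone. All the disorder dependence that is not in $\Delta$ is in $\Gamma$.

Our main result for composites is the following. **For every $d\ge2$ and every $p<1$ with $p\ne p_c$, there are constants $c_1$ and $c_2$, depending only on $p$ and $d$, such that**

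$$0<c_1\le\Gamma\le c_2<\infty\qquad\text{for all } m,\tau>0.\tag{7}$$

We first bound $\kappa$, and then treat the two sides of the threshold. The arguments use local modification of the configuration, a standard tool of percolation theory [11].

*Local resistance.* For all $p$, $m$ and $\tau$,

$$\kappa_0\le\kappa\le1,\qquad \kappa_0=\frac{2q^{z-1}}{(z+1)(1+2zp)}.\tag{8}$$

The upper bound is just $R_e\le\tau$. For the lower bound, take a reference network with resistances $r'_e$, potentials $U'$ and voltages $v'$. Make a finite set $S$ of its junction bonds metallic. The change $\delta U$ of the potentials is the minimizer, unique up to a constant, of

$$\sum_e\frac{(\delta v_e)^2}{r'_e}+\left(\frac1m-\frac1r\right)\sum_{e\in S}(v'_e+\delta v_e)^2,\tag{9}$$

because the Euler equation of this form is Kirchhoff's law for the new network.

Fix a site $x$ and all bonds that do not touch it. In the reference network let all $z$ bonds at $x$ be junctions. Their voltages $v'_j=U'_j-U'_x$ sum to zero. Now make a subset $S$ of them metallic, and set $\delta U_x=0$.

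Clipping $\delta U$ to the smallest interval containing $0$ and the numbers $-v'_k$, $k\in S$, raises no term of Eq. (9). So $\delta U$ already lies in this interval, and

$$v_j^2\le v_j'^2+\sum_{k\in S}(v'_j-v'_k)^2.$$

Sum over $j\notin S$ and average over $S$ and the other bonds. We use $\sum_{j,k}(v'_j-v'_k)^2=2z\sum_jv_j'^2$, and let $W$ be the average of $\sum_jv_j'^2$. Each bond has two ends, so

$$2\langle v^2\rangle_J\le q(1+2zp)\,W.$$

Call a site isolated if all its bonds are junctions. Let $n_e\le2$ be the number of isolated ends of bond $e$. Shorting all bonds that do not touch these ends gives $Z_e\ge n_er/(z-1)$. Hence $R_e\ge\tau n_e/(n_e+z-1)\ge\tau n_e/(z+1)$. A site is isolated with probability $q^z$, so

$$\langle R_ev_e^2\rangle_J\ge\frac{\tau q^zW}{z+1}.$$

On junction bonds $v_e=ri_e$. Dividing the last two inequalities gives Eq. (8).

This already establishes the minimum. Since $\tau^2a=\alpha\tilde\rho^2$, Eqs. (4) and (8) give, for every $p<1$,

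$$2\kappa_0\,q\,(\tau m/r)^2\le\Gamma\Delta^2\le2q\tau^2.\tag{10}$$

If $XR_K$ rises through this interval within the temperature range of the model, $d\rho/dT$ changes from negative to positive. This happens whether or not the metal percolates.

*Below the threshold.* For $p<p_c$ we show that $B\le C_p\,a$, with $C_p$ independent of $m$ and $\tau$. Let $K$ be the metallic cluster of the origin and $n$ its number of sites. Let $Q$ be the sum of $i^2$ over the junction bonds touching $K$. We write $\mathbb E$ for the disorder average.

The current in $K$ is a potential flow fed by at most $zn$ junctions. It has no loops, so no bond of $K$ carries more than the sum of the moduli of the feeding currents. Thus $i^2\le znQ$ on each of the at most $zn$ bonds of $K$. Sharing their sum among the $n$ sites gives

$$b\le z^2\,\mathbb E[nQ].\tag{11}$$

A junction touches at most two clusters, so $\mathbb E[Q/n]\le2a$. Clusters with $n\le n_0$ therefore contribute at most $2z^2n_0^2a$ to the right side of Eq. (11).

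For larger clusters we must separate $Q$ from $n$. Fix the shape of $K$, and let $F$ be the set of at most $zn$ bonds touching its sites. The event that the cluster has this shape depends only on $F$. Take as reference the network in which all of $F$ are junctions, and put $Q'=\sum_Fi_e'^2$. This quantity depends only on the bonds outside $F$.

In Eq. (9) let $S$ be the metallic bonds of $K$. Use the trial function $\delta U=U'_0-U'$ on $K$, and zero elsewhere. The second sum vanishes. Outside $F$ we have $\delta v=0$, and on $F$

$$(\delta v)^2\le\left(\max_KU'-\min_KU'\right)^2\le nr^2Q'.$$

The true minimizer therefore obeys $\sum_F(\delta v)^2\le zn^2r^2Q'$. Hence $Q\le2(1+zn^2)Q'\le4zn^2Q'$.

Next fill $F$ with an arbitrary configuration, with currents $i$. Passing from it to the reference network raises the resistance of the metallic bonds of $F$ by $\tau$. Tellegen's identity gives

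$$r\sum_F(\delta i)^2\le\sum_er'_e(\delta i_e)^2=-\tau\sum_{F\cap M}i\,\delta i.$$

By the Schwarz inequality $\sum_F(\delta i)^2\le\sum_Fi^2$, so $Q'\le4\sum_Fi^2$. Averaging over all bonds with their original distribution gives $\mathbb E Q'\le4znB$. Therefore $\mathbb E[Q\,|\,K]\le16z^2n^3B$, and Eq. (11) yields

$$B\le(1+2z^2n_0^2)\,a+16z^4B\;\mathbb E[n^4;\,n>n_0].\tag{12}$$

For $p<p_c$ the cluster size has an exponential tail [11]. Choose $n_0$, depending only on $p$ and $d$, so that the last term is at most $B/2$. Since $B$ is finite, we obtain $B\le C_pa$ with $C_p=2+4z^2n_0^2$.

Finally, $a\tau\le\Delta\le\tau$ and $B\ge1$ give

$$\frac{2\kappa_0}{C_p}\le\frac{2\kappa a}{B}\le\Gamma\le\frac{2}{aB}\le2C_p.\tag{13}$$

*Above the threshold.* For $p>p_c$ we use two published results.

1. The infinite metallic cluster carries a harmonic function $\psi=x_1+\chi$, where $\chi$ has stationary increments. The oscillation of $\chi$ on the part of the cluster within distance $R$ of the origin has $k$-th moment at most $C_kR^{k(1-\delta)}$, for every $k$ and some $\delta>0$ [12].
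2. The diameter of a finite cluster, and the distance from a site to the infinite cluster, have finite moments of all orders [11, 13].

Extend $\psi$ to each finite cluster by its value at the nearest site of the infinite cluster, breaking ties lexicographically. Let $w$ be the gradient of the extended function.

On a bond at the origin, $|w|$ is at most the oscillation of $\psi$ on the infinite cluster within a random radius $L$. All moments of $L$ are finite by the second result. The first result and the Schwarz inequality then give

$$\mathbb E\,w^2\le C\sum_R R^2\,P(L=R)^{1/2}<\infty.$$

Because $\chi$ is sublinear, $w$ has unit mean and does not vanish identically on the metal. Thus $\alpha_0=\langle w^2\rangle_J$ is finite and $\beta_0=\langle w^2\rangle_M$ is positive. Both depend only on $p$ and $d$.

The restriction of $w$ to the metallic bonds is a conserved current. So $w$ minimizes $\langle w^2\rangle_M$ among all admissible fields, and $\beta\ge\beta_0$. Dirichlet's principle gives $\alpha/r+\beta/m\le\alpha_0/r+\beta_0/m$, whence $\alpha\le\alpha_0$. Also $B\le\rho/m\le1/\beta_0$. Writing $\Gamma=2\kappa(\alpha/B)(\tilde\rho/\Delta)^2$ and using Eq. (4), we find

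$$2\kappa_0\,q\beta_0\le\Gamma\le2\alpha_0/q^2.\tag{14}$$

Equations (13) and (14) prove Eq. (7).

### Thin films.

The constants just obtained deteriorate as $p\to p_c$. On the square lattice, where $p_c=1/2$ [11], we can pass through the threshold with explicit numbers. Put $\varphi=\rho/\sqrt{mr}$, which equals 1 at the threshold. **For all $m,\tau>0$,**

$$\frac{1}{200\,\varphi^4}\le\Gamma\le8\qquad(p\le\tfrac12),\tag{15}$$

$$\frac1{50}\le\Gamma\le4\qquad(p=\tfrac12),\tag{16}$$

$$\frac{\kappa_0\,q}{2}\le\Gamma\le\frac{8}{q\,\varphi^4}\qquad(\tfrac12\le p<1).\tag{17}$$

Together with Eq. (7), these show that in films the square law holds at every concentration. It also holds uniformly across any critical window in which $\varphi$ stays of order one.

The derivation uses the Keller-Dykhne duality [14]:

$$\rho_p\,\rho_{1-p}=mr,\qquad \rho_{1/2}=\sqrt{m(m+\tau)}.\tag{18}$$

Let $p\le1/2$. Use the actual currents as trial currents in the same film, with $m$ replaced by any $x>0$. By Thomson's and Rayleigh's principles,

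$$a\tau+Bx\ge\rho_p(x,\tau)\ge\rho_{1/2}(x,\tau)\ge\sqrt{x\tau}.\tag{19}$$

The choice $x=a\tau/B$ gives

$$4aB\ge1.\tag{20}$$

So if the junctions carry little current, the current in the metal must be strongly concentrated. The bound $\Gamma\le2/(aB)\le8$ follows at once. In the other direction, $B\le\rho/m$ gives

$$\frac{\tau^2a}{B}=\frac{\tau^2aB}{B^2}\ge\frac{\tau^2m^2}{4\rho^2}=\frac{\tilde\rho^2}{4\varphi^4}\ge\frac{\Delta^2}{4\varphi^4}.$$

Since $\kappa_0\ge1/100$ for $z=4$ and $p\le1/2$, this proves Eq. (15).

Regard $\rho$ as a function of $m$ and $r$, so that $a=\partial\rho/\partial r$ and $b=\partial\rho/\partial m$. At $p=1/2$ we recover Dykhne's values $a=\rho/2r$ and $b=\rho/2m$. Substituting them in Eq. (5),

$$\Gamma=2\kappa\,\frac{(\sqrt r+\sqrt m)^2}{r+m}.$$

The fraction lies between 1 and 2, which proves Eq. (16). For $\tau/m\to0$ we have $\kappa\ge m/r\to1$, so $\Gamma\to4$. The constant 8 in Eq. (15) is therefore within a factor of two of the best possible.

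For $p\ge1/2$, mark by a star the film with metal fraction $q\le1/2$. Differentiating Eq. (18) gives $a^*=bm^2/\rho^2$ and $b^*=ar^2/\rho^2$. Equations (4) and (20) for that film give $a^*b^*\ge qa^*B^*\ge q/4$. Hence $ab\ge q\varphi^4/4$, and

$$\Gamma\le\frac{2}{ab}\le\frac{8}{q\varphi^4},\qquad \frac{\tau^2a}{B}=\frac{\tau^2ab}{bB}\ge\frac{q\varphi^4}{4}\,\frac{\tau^2m^2}{\rho^2}\ge\frac{q\Delta^2}{4}.$$

This proves Eq. (17).

The survival of Eq. (2) at the threshold is due to a cancellation. Its two coefficients there are

$$\Lambda=\lambda B=\lambda\,\frac{m+r}{2\sqrt{mr}},\qquad A=\frac{2\kappa\tau^2a}{\rho^2R_K}=\frac{\kappa\,\tau^2}{r\rho\,R_K}.\tag{21}$$

Both diverge as $\sqrt{\tau/m}$ for $m\ll\tau$, and only their ratio stays finite. The logarithmic slope $A$ can thus exceed the periodic value $4/zR_K$ by any factor, and does not in general measure a coordination number.

The effective medium approximation [6] misses this divergence. It sets $Z_e=\rho$, which gives $\kappa\approx\sqrt{m/\tau}\to0$ at the threshold, contrary to Eq. (8). Isolated grains carry a finite share of the junction dissipation even at criticality.

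The upper bound in Eq. (15) extends to unequal junctions and to the full solution of Eq. (3). Let $p\le1/2$, and let the junction resistances form any stationary field. Suppose that at the temperature considered their renormalized values lie between $\tau_-$ and $\tau_+\ll R_K$. Then

$$\frac{d\rho}{dT}>0\qquad\text{whenever}\qquad X>8\,\frac{\tau_+}{\tau_-}\,\frac{\Delta^2}{R_K}.\tag{22}$$

To see this, put $D=\langle\tau_ei_e^2\rangle_J\le\Delta$. Equation (19) becomes $D+Bx\ge\sqrt{x\tau_-}$, so $4DB\ge\tau_-$. Each $R_e$ increases with $m$ and with every $\tau_f$. By the comparison principle for Eq. (3), the renormalized $\tau_e$ increase with $m$, and this indirect effect only adds to $d\rho/dT$. Therefore

$$\frac{d\rho}{d\ln T}\ge BX-\frac{2\tau_+D}{R_K}\ge B\left(X-\frac{8\tau_+D^2}{\tau_-R_K}\right),$$

which proves Eq. (22).

Thick composites behave differently at the threshold. Here we need one input that is established numerically but not proved: $\rho_{p_c}$ is of order $m^u\tau^{1-u}$ for $m\le\tau$, with $u=s/(s+t)$ [15]. The three-dimensional conductivity exponents $t\approx2.0$ and $s\approx0.75$ [16] give $u\approx0.27$.

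For $p\le p_c$ the right side of Eq. (19) is then replaced by $c\,x^u\tau^{1-u}$. The same choice $x=a\tau/B\le\tau$ gives $a/B\le(2a/c)^{1/u}$, and so

$$\Gamma\le2\,(2/c)^{1/u}\,(\Delta/\tau)^{1/u-2}.\tag{23}$$

At $p_c$ this tends to zero with $m/\tau$, because $u<1/2$. Given this input, the common scaling of thick and thin samples suggested in Ref. [5] holds away from the threshold but fails at it. The linear dependence of $T_{min}$ on resistivity measured there in Ni-SiO$_2$ agrees with Eqs. (6) and (7) for $\nu=2$, if the samples differ mainly in their barriers.

These results change the interpretation of the minimum in two ways.

First, the minimum does not mark the equality of $m$ and $\tau$. It compares the temperature dependent part of $m$ with $\Delta^2/R_K$, and it occurs even when $m>\tau$, or $m<\tau$, at all temperatures. In particular, a non-percolating composite has a positive temperature coefficient once $X>2q\tau^2/R_K$. This can happen while its junctions are still far more resistive than its grains.

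Second, a composite with a continuous metallic path shows the same minimum, logarithm and square law as one without it. Its junctions remain in parallel with the metal, and each is still renormalized by Eq. (3). These observations cannot establish on which side of the threshold a sample lies.

The bounds apply to independent contacts and to the mechanism of Eq. (3). The Altshuler-Aronov correction [2], which matters in films at lower temperatures, is not included. We have also not shown that the two-sided bound in films is uniform as $p\to1/2$ outside the window where $\varphi$ is of order one.

## Summary.

We analyzed the resistivity minimum of a random network of metallic contacts and tunnel junctions with an arbitrary intragranular resistance. The minimum obeys $T\,dm/dT=\Gamma(e^2/h)(\rho-m)^2$. In every dimension $d\ge2$ and at every concentration off the threshold, $\Gamma$ is bounded above and below independently of the resistances. In films this remains true at the threshold, where $1/50\le\Gamma\le4$, and $\Gamma\le8$ for all non-percolating concentrations. In three dimensions the accepted critical exponents imply that the law fails at the threshold. The scaling of $T_{min}$ with resistance is thus a general property of tunneling through a granular structure, on either side of the percolation threshold.
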